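# The complexity of maximum likelihood estimation of change-points in the mean of an AR(1) process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact computation of the maximum likelihood segmentation of a series with a piecewise constant mean and Gaussian AR(1) errors. For a given autocorrelation and a penalty of order $\log n$, we show that the penalized likelihood can be maximized exactly in expected time $n^{1+o(1)}$. This holds for every signal observed in Gaussian noise, with no condition on the number, spacing or size of the changes. In the independent case, the proof gives the same bound for the standard FPOP algorithm. When the autocorrelation and the variance are unknown, the joint maximum likelihood change-points can be computed and certified in polynomial time with high probability. The noise cannot be dispensed with. For arbitrary data the problem is NP-hard, already for some fixed values of the autocorrelation, and so is the minimization of the conditional criterion of Chakar, Lebarbier, Lévy-Leduc and Robin.

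*MSC:* 62M10, 68Q17, 68Q25.

*Keywords:* autoregressive errors, change-points, functional pruning, NP-hardness, smoothed analysis.

## 1. Introduction

Climate records, geodetic series and genomic profiles are commonly described by a mean that shifts at unknown dates. Their errors are usually correlated, and a method that ignores the correlation reports shifts that do not exist. The natural remedy is to maximize a likelihood that accounts for both features. This paper is about whether that can be done.

For independent errors, dynamic programming finds the optimal segmentation in quadratic time [1, 10]. Pruning makes it much faster in practice [11, 13, 14], although there are series on which no candidate is ever pruned [17]. The available average-case bounds rest on assumptions about the signal. Changes recur at a constant rate in [11]. There is no change, and the loss is a special one, in [14]. There is at most one change in the analysis of an online statistic in [15].

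With AR(1) errors, the likelihood couples the means of neighbouring segments. Chakar, Lebarbier, Lévy-Leduc and Robin [5] regarded its maximization as intractable for this reason. They dropped the coupling terms and removed the resulting spurious change-points afterwards. In climatology, the likelihood is explored by genetic algorithms, which carry no guarantee [12, 19]. The work closest to ours is the DeCAFS algorithm of Romano, Rigaill, Runge and Fearnhead [16]. For a known autocorrelation, it solves the problem exactly by propagating a piecewise quadratic function; see also [9] for other recursions of this kind. Its cost is governed by the number of pieces, for which we know of no polynomial bound, either in the worst case or on average.

The model is $y_i=\mu_i+\epsilon_i$, $1\le i\le n$, where $(\epsilon_i)$ is a stationary Gaussian AR(1) process with parameter $\rho\in(-1,1)$. The likelihood depends on $\mu$ through

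$$
SS(\rho,\mu)=(1-\rho^2)(y_1-\mu_1)^2+\sum_{i=2}^n\{y_i-\mu_i-\rho(y_{i-1}-\mu_{i-1})\}^2=(y-\mu)^\top\Omega\,(y-\mu).
\tag{1}
$$

Here $\Omega=\Omega(\rho)$ is tridiagonal, with diagonal $(1,1+\rho^2,\dots,1+\rho^2,1)$ and off-diagonal entries $-\rho$. A *fit* is a pair $(S,\mu)$, where $S\subset\{1,\dots,n-1\}$ is a set of change-points and $\mu_i=\mu_{i+1}$ for $i\notin S$. For a penalty $\beta>0$, the penalized maximum likelihood estimator is the fit that minimizes

$$
\tfrac12SS(\rho,\mu)+\beta|S|.
\tag{2}
$$

Our algorithms do not require the model to be true. They only require the data to contain some noise:

$$
y=y^0+\sigma\xi,\quad\text{where }\xi\sim\mathcal N(0,I_n)\text{ is independent of the arbitrary vector }y^0.
\tag{H}
$$

Any signal plus a stationary Gaussian process with spectral density bounded away from zero has such a distribution. In particular, (H) holds for AR(1) errors with innovation variance $4\sigma^2$, whatever their autocorrelation. Bounds under (H) are smoothed complexity bounds in the sense of [20].

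We shall prove that, under (H), criterion (2) can be minimized exactly in almost linear expected time, and that the joint problem with $\rho$ unknown can be solved in polynomial time. We shall also prove that minimizing (2) is NP-hard without (H). The difficulty noted in [5] is therefore real, but it does not occur for noisy data.

Related results exist for banded quadratic problems with a penalty on the nonzero *coordinates*. These problems admit an approximation scheme [8], exact algorithms under a margin condition [4], and formulations that are exact with high probability for random data [6]; see [6] also for references on their hardness. These results do not cover (2). When the jumps of $\mu$ are taken as coordinates, the matrix is dense and its condition number is of order $n^2$.

Section 2 describes the algorithm for a given $\rho$ and bounds its running time. Section 3 deals with joint estimation, and Section 4 with the worst case. The proofs are collected in the Appendix.

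## 2. Exact segmentation in almost linear expected time

In this section $\rho$ is given. After rescaling the data we may take $\beta=1$. Put $z=\Omega y$. Minimizing (2) amounts to maximizing the gain

$$
g(S,\mu)=\langle z,\mu\rangle-\tfrac12\mu^\top\Omega\mu-|S|.
$$

Intervals of indices are sets of integers. We write $\mathbf 1_I$ for the indicator vector of $I$, and $d_I=\mathbf 1_I^\top\Omega\mathbf 1_I$. A *dyadic interval* is a set $(i,i+k]$, where $k$ is a power of two that divides $i$.

For $s\ge1$, let $V_s(u)$ be the maximum of $g(S,\mu)-g(\emptyset,u\mathbf 1)$ over the fits with last change-point $s$ and last level $u$. Let $V_0=0$. In terms of $w=\mu-u\mathbf 1$, which vanishes after $s$, the quantity maximized is

$$
\langle z-u\Omega\mathbf 1,w\rangle-\tfrac12w^\top\Omega w-|S|.
\tag{3}
$$

Hence $V_s$ is piecewise quadratic and depends only on $z_1,\dots,z_s$. Conditioning on the previous change-point and the previous level gives a form of the recursion of [16]:

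$$
V_t(v)=\max_{s<t}\max_u\{V_s(u)+h_t(u,v)\},\qquad
h_t(u,v)=(u-v)\langle z-v\Omega\mathbf 1,\mathbf 1_{[1,t]}\rangle-\tfrac12(u-v)^2d_{[1,t]}-1.
\tag{4}
$$

We evaluate (4) only where it matters. Let $K=3/(1-|\rho|)^2$ and $U_i=[y_i-K,y_i+K]$. For $I=(s,t]$, let

$$
W_{s,t}=\Big\{u\in U_{s+1}:\ \Big|d_Iu-\sum_{i,j\in I}\Omega_{ij}y_j\Big|\le 2K\Big\}.
$$

For an interval $B\subset[0,n-1]$ with last element $e$, let $V_B=\max_{s\in B}V_s$. We call $s\in B$ a *survivor* of $B$ if $V_s=V_B$ on a subinterval of $U_{e+1}$ of positive length.

The algorithm stores $V_s$ on $U_{s+1}$, and $V_B$ on $U_{e+1}$ for dyadic $B$, as sorted lists of pieces. Each piece of $V_B$ is labelled with the smallest survivor that attains it. The dyadic organization is that of [3]. For $t=1,\dots,n-1$, the algorithm performs four steps.

1. Split $[0,t-1]$ into $\{0\}$ and maximal dyadic intervals. The labels stored for these $O(\log n)$ blocks are the candidates.
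2. For each candidate $s$, locate by binary search the pieces of $V_s$ that meet $W_{s,t}$. Compute $v\mapsto\max_{u\in W_{s,t}}\{V_s(u)+h_t(u,v)\}$ on $U_{t+1}$.
3. Store the upper envelope of these functions as $V_t$, joining adjacent pieces given by the same polynomial.
4. For each dyadic $B$ ending at $t$, obtain $V_B$ as the maximum of the functions stored for its two halves, each taken to be $-\infty$ outside its stored domain.

Finally, it maximizes $g(\emptyset,u\mathbf 1)+V_B(u)$ over the blocks $B$ of $[0,n-1]$ and backtracks through (4). As is usual for functional pruning, an arithmetic operation, a comparison or a square root counts as one operation.

**Proposition 1.** *Let $|\rho|\le\rho_0<1$, $\beta>0$ and $n\ge3$. For every $y$, the algorithm returns a global minimizer of (2). Under (H), its expected number of operations is at most*

$$
C\,(1+\beta/\sigma^2)\;n\,\exp\{C(\log\log n)^2\},
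\tag{5}
$$

*where $C$ depends only on $\rho_0$. In particular, it is $n^{1+o(1)}$, uniformly in $y^0$, when $\beta=O(\sigma^2\log n)$.*

**Proposition 2.** *For $\rho=0$ and under (H), the expected number of operations of the FPOP algorithm of [13] is also bounded by (5).*

Both propositions are proved in Section A.1. The proof has two parts: the functions $V_s$ have few pieces on average, and with high probability every interval has few survivors.

*Remark 1.* Suppose that $(\rho,\beta)$ is estimated from the data and falls, with probability tending to one, in a deterministic set of $n^{o(1)}$ pairs satisfying $|\rho|\le\rho_0$ and $\beta=O(\sigma^2\log n)$. Summing (5) over this set shows that the running time is $n^{1+o(1)}$ with probability tending to one. This applies to the $\sqrt n$-consistent robust estimator of $\rho$ in [5], rounded to a multiple of $n^{-1/2}$.

## 3. Joint estimation of the change-points and of the autocorrelation

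We now prescribe the number $m$ of change-points and treat all the other parameters as unknown. Once the likelihood has been maximized over the variance, the maximum likelihood change-points are the set $S$ with $|S|=m$ that minimizes

$$
R_S(y)=\min\big\{(1-\rho^2)^{-1/n}SS(\rho,\mu):\ |\rho|\le\rho_0,\ (S,\mu)\text{ a fit}\big\}.
\tag{6}
$$

**Proposition 3.** *Fix $\rho_0<1$ and $A>0$. There is a deterministic algorithm which, given $y$ and $m\le(n-5)/8$, performs $n^{O(1)}$ operations, with an exponent that does not depend on $m$. It either reports failure or returns the unique minimizer of (6). Under (H), it fails with probability at most $n^{-A}+P(\|y\|_\infty>n^A\sigma)$.*

The proof is in Section A.2. It follows the principle of [2]: noise separates the best solution from the second best, so that a rounded problem has the same solution.

*Remark 2.* An answer that is returned is always correct. Once $S$ is known, the profile likelihood is an explicit function of the single variable $\rho$. Running the algorithm for each $m$ thus provides the maximized likelihoods that a selection criterion such as BIC requires.

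## 4. Worst-case complexity

The next two results concern rational data and the usual bit model of computation.

**Proposition 4.** *There is an integer $q_0\ge3$ with the following property. Let $q$ be a fixed positive multiple of $q_0$, and let $\rho=1-1/q$. Given $y$, $\beta$ and a threshold, it is NP-complete to decide whether the minimum of (2) is at most the threshold. The same holds for the minimum of $SS(\rho,\mu)$ over the fits with a prescribed number of change-points.*

The criterion set aside in [5, Section 3] is (1) without its first term, and it is minimized over $\rho$ as well.

**Proposition 5.** *Given $y$ and $m$, it is NP-hard to minimize $\sum_{i\ge2}\{y_i-\mu_i-\rho(y_{i-1}-\mu_{i-1})\}^2$ over $|\rho|<1$ and the fits with $m$ change-points. This is true with or without the constraint $\mu_1=\mu_2$ imposed in [5].*

The proofs are in Sections A.3 and A.4.

*Remark 3.* Unless P = NP, neither DeCAFS nor any other exact algorithm has a polynomial worst-case bit complexity. The reduction uses data that are tuned to exponential precision, which is consistent with Propositions 1 and 3.

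## 5. Conclusion

Maximum likelihood segmentation under AR(1) errors is NP-hard. It is nevertheless tractable for every signal observed in Gaussian noise: in almost linear time when the autocorrelation is given, and in polynomial time when it is estimated jointly.

These results are theoretical. We report no implementation, and the exponent in Proposition 3 is large. The values of $\rho$ in Proposition 4 are close to one, and we have not computed $q_0$. The worst-case complexity for other fixed $\rho\neq0$ remains open.

## References

[1] Auger, I. E. and Lawrence, C. E. (1989). Algorithms for the optimal identification of segment neighborhoods. *Bulletin of Mathematical Biology*, 51:39–54.

[2] Beier, R. and Vöcking, B. (2006). Typical properties of winners and losers in discrete optimization. *SIAM Journal on Computing*, 35:855–881.

[3] Bentley, J. L. and Saxe, J. B. (1980). Decomposable searching problems I: Static-to-dynamic transformation. *Journal of Algorithms*, 1:301–358.

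[4] Bhathena, A., Fattahi, S., Gómez, A., and Küçükyavuz, S. (2026). Solving convex quadratic optimization with indicators over structured graphs. arXiv:2603.02103.

[5] Chakar, S., Lebarbier, E., Lévy-Leduc, C., and Robin, S. (2017). A robust approach for estimating change-points in the mean of an AR(1) process. *Bernoulli*, 23:1408–1447. arXiv:1403.1958.

[6] Fattahi, S. and Gómez, A. (2026). Probabilistically exact convexification of mixed-integer quadratic optimization with indicators. arXiv:2611.15492.

[7] Garey, M. R. and Johnson, D. S. (1979). *Computers and Intractability*. Freeman.

[8] Gómez, A., Han, S., and Lozano, L. (2024). Real-time solution of quadratic optimization problems with banded matrices and indicator variables. arXiv:2405.03051.

[9] Grantham, M. A. (2026). GRACE: A general, exact changepoint calculus. arXiv:2609.28831.

[10] Jackson, B., Scargle, J. D., et al. (2005). An algorithm for optimal partitioning of data on an interval. *IEEE Signal Processing Letters*, 12:105–108.

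[11] Killick, R., Fearnhead, P., and Eckley, I. A. (2012). Optimal detection of changepoints with a linear computational cost. *Journal of the American Statistical Association*, 107:1590–1598.

[12] Li, S. and Lund, R. (2012). Multiple changepoint detection via genetic algorithms. *Journal of Climate*, 25:674–686.

[13] Maidstone, R., Hocking, T., Rigaill, G., and Fearnhead, P. (2017). On optimal multiple changepoint algorithms for large data. *Statistics and Computing*, 27:519–533.

[14] Rigaill, G. (2015). A pruned dynamic programming algorithm to recover the best segmentations with 1 to $K_{\max}$ change-points. arXiv:1004.0887.

[15] Romano, G., Eckley, I. A., Fearnhead, P., and Rigaill, G. (2023). Fast online changepoint detection via functional pruning CUSUM statistics. *Journal of Machine Learning Research*, 24.

[16] Romano, G., Rigaill, G., Runge, V., and Fearnhead, P. (2022). Detecting abrupt changes in the presence of local fluctuations and autocorrelated noise. *Journal of the American Statistical Association*, 117:2147–2162.

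[17] Runge, V., Truong, C., and Querné, S. (2025). DUST: A duality-based pruning method for exact multiple change-point detection. arXiv:2507.02467.

[18] Sharir, M. and Agarwal, P. K. (1995). *Davenport–Schinzel Sequences and Their Geometric Applications*. Cambridge University Press.

[19] Shi, X., Beaulieu, C., Killick, R., and Lund, R. (2022). Changepoint detection: An analysis of the Central England temperature series. arXiv:2106.12180.

[20] Spielman, D. A. and Teng, S.-H. (2004). Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. *Journal of the ACM*, 51:385–463.

[21] Tibshirani, R. J. (2015). Degrees of freedom and model search. *Statistica Sinica*, 25:1265–1296.

## Appendix A: Proofs

Notation introduced in a subsection is local to it.

### A.1. Proof of Propositions 1 and 2

We take $\beta=1$. Since (H) remains true when $\sigma$ is decreased, we also assume $\sigma\le1$. The constants $c,C>0$ depend only on $\rho_0$. Put $\omega=(1-\rho)^2$ and $\sigma_1=(1-|\rho|)^2\sigma$. Then

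$$
x^\top\Omega x=\rho\sum_{i<n}(x_{i+1}-x_i)^2+\omega\sum_ix_i^2+\rho(1-\rho)(x_1^2+x_n^2).
\tag{7}
$$

Let $\Omega_t$ be the leading $t\times t$ block of $\Omega$. By diagonal dominance, its eigenvalues lie in $[(1-|\rho|)^2,4]$, and $\|\Omega_t^{-1}r\|_\infty\le(1-|\rho|)^{-2}\|r\|_\infty$ for all $r$. Hence $c|I|\le d_I\le4|I|$. For $I\subset[2,n-1]$ we have $d_I=1+\rho^2+\omega(|I|-1)$.

Let $r=z-\Omega\mu$ be the residual of a fit. Adding $a\mathbf 1_I$ to $\mu$ requires at most two new change-points, and changes the rest of the gain by $a\langle r,\mathbf 1_I\rangle-a^2d_I/2$. A fit that is optimal in a class allowing the corresponding move therefore has the following properties.

- **(P1)** $|\langle r,\mathbf 1_I\rangle|\le2\sqrt{d_I}\le4\sqrt{|I|}$, and in particular $|r_i|\le3$. If $I$ is a segment, then $\langle r,\mathbf 1_I\rangle=0$.
- **(P2)** A jump of size $\eta$ at an end of a segment $I$ satisfies $|I|\eta^2\ge1/2$. Otherwise it would pay to give $I$ the level of its neighbour.

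For $t<n$ and $\zeta\in\mathbb R^t$, let

$$
\Psi_t(\zeta)=\max_{x\in\mathbb R^t}\big\{\langle\zeta,x\rangle-\tfrac12x^\top\Omega_tx-\#\{i:x_i\ne x_{i+1}\}\big\}.
\tag{8}
$$

The maximizers satisfy (P1) and (P2) with $r=\zeta-\Omega_tx$. Writing $\mathbf e_t$ for the last basis vector, $V_t(u)$ differs by a quadratic polynomial in $u$ from

$$
\Psi_t\big(\Omega_ty_{1:t}+\rho(u-y_{t+1})\mathbf e_t\big).
\tag{9}
$$

We need five lemmas.

**Lemma 6.** *Let $B\subset[0,n-1]$ be an interval with last element $e$, and let $u\in U_{e+1}$. Every fit that attains $V_B(u)$ has $\mu_i\in U_i$ for $i\le e+1$. Every global maximizer of $g$ has $\mu_i\in U_i$ for all $i$.*

**Lemma 7.** *Let $x\neq x'$ be maximizers in (8) for the same $\zeta$, and let $\Delta=x'-x$. Then*

$$
|\Delta_t|\le C\sum_{(i,i+k]}\frac k{t-i}\Big\{\frac{\langle\mathbf 1_{(i,i+k]},\Delta\rangle^2}k+\chi_{i,k}\,|\Delta_{i+k}-\Delta_i|\Big\}.
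\tag{10}
$$

*The sum is over the dyadic intervals in $[1,t]$. Here $\chi_{i,k}=1$ if $i\ge1$ and either $x_i=x_{i+k}$ or $x'_i=x'_{i+k}$. Otherwise the second term is absent.*

**Lemma 8.** *Assume (H). Let $W\subset\mathbb R$ be an interval of length at most $l$ that is determined by $y_{t+1},\dots,y_n$. The expected number of breakpoints of $V_t$ in $W$ is at most $Cl\sigma^{-1}\log^2n$.*

**Lemma 9.** *Let $\xi\sim\mathcal N(0,I_n)$, let $k$ be a power of two, and let $\kappa>0$. For $j$ in an interval of $[1,n]$, let $Y(j)$ be a function of $\xi_1,\dots,\xi_j$. Suppose that, for $j\in(bk,(b+1)k]$ with $b\ge1$ and for $a\ge0$, adding $a/\sqrt k$ to each $\xi_i$ with $i\in((b-1)k+1,bk+1]$ increases $Y(j)$ by at least $\kappa a$.*

*Then, for every $A>0$, the following holds with probability at least $1-n^{-A}$. For every interval $I$, the set*

$$
\Big\{j\in I:\ Y(j)\ge\max_IY-\kappa/\sqrt{\log n}\Big\}
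$$

*meets at most $C_A\log n$ dyadic intervals of length $k$.*

**Lemma 10.** *Assume (H). With probability at least $1-1/n$, every interval $B\subset[0,n-1]$ has at most $C\sigma^{-2}\exp\{C(\log\log n)^2\}$ survivors.*

**Proof of Lemma 6.** Modifying one coordinate $i\le e$ keeps the last change-point in $B$, so $|r_i|\le3$ for $i\le e$. Suppose that $M=\max_{i\le e+1}|y_i-\mu_i|$ exceeds $K$. The maximum is then attained at some $i\le e$. Row $i$ of $r=\Omega(y-\mu)$ gives $(1-|\rho|)^2M\le3$, a contradiction. For a global maximizer, $\|r\|_\infty\le3$ gives the result directly. ∎

**Proof of Lemma 7.** By strict concavity, $x$ and $x'$ have different sets of jumps. Let $p$ be the last position where exactly one of them jumps. By symmetry, suppose that it is $x'$, and put $\eta=x'_p-x'_{p+1}$. Let $q$ be the next jump, or $q=t$ if there is none. Put $L=q-p$, and let $D$ be the value of $\Delta$ on $(p,q]$. The residuals satisfy $\Omega_t\Delta=r-r'$.

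*Step 1: decay after $q$.* Let $I_1,\dots,I_J$ be the common segments after $q$. Let $D_j$ be the value of $\Delta$ on $I_j$, with $D_0=D$ and $D_{J+1}=0$. By (P1), $d_{I_j}D_j=\rho(D_{j-1}+D_{j+1})$. Hence $D_j=\rho\theta_jD_{j-1}$, where $\theta_{J+1}=0$ and, by backward induction,

$$
0<\theta_j=(d_{I_j}-\rho^2\theta_{j+1})^{-1}\le\{1+\omega(|I_j|-1)\}^{-1}.
$$

Since $t-p\le L(t-q+1)$, we get

$$
|\Delta_t|\le\frac{|\rho|^J|D|}{1+\omega(t-q-J)}\le\frac{C|D|}{t-q+1}\le\frac{CL|D|}{t-p}.
$$

It remains to find a term of the sum in (10) that is at least $cL|D|/(t-p)$.

Every interval contains a dyadic interval of at least a quarter of its length. Applied to $(p,q]$, this gives a term at least $L^2D^2/\{16(t-p)\}$, which settles the case $L|D|\ge1$. Assume from now on that $L|D|<1$.

Call an interval $H$ *heavy* if $\Delta$ is constant on $H$, $\sum_H\Delta_i^2\ge1/64$, and $t-\max H\le2(t-p)$. A heavy interval yields in the same way a term at least $c/(t-p)$, which suffices.

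*Step 2: cases with a heavy interval.* Let $(a,q]$ be the segment of $x$ that contains $p$, and let $(a',p]$ be that of $x'$. Put $k=p-a$ and $\ell=\min(p-a',L)$. By (P2), $\ell\eta^2\ge1/2$.

Suppose that $\ell\le2k$. Then $\Delta$ is constant on at least $\ell/2$ points on each side of its jump at $p$, which has size $|\eta|$. One of the two sides is heavy.

Suppose now that $\ell>2k$. Then $a-a'\ge(p-a')/2>0$, so $x$ has a jump $\tilde\eta=x_a-x_{a+1}$, preceded by a segment $(a'',a]$. On $H=(\max(a',a''),a]$, the vector $\Delta$ equals $D+\eta-\tilde\eta$. By (P2),

$$
\max(\eta^2,\tilde\eta^2)\min(|H|,L)\ge1/4.
$$

If $\tilde\eta/\eta\notin[1/2,2]$, then $|\eta-\tilde\eta|\ge\max(|\eta|,|\tilde\eta|)/2$. In that case $H$ or $(p,q]$ is heavy.

*Step 3: the remaining case.* We now have $\ell>2k$ and, after changing all signs if necessary, $0<\tilde\eta\le2\eta$. Let $I=(a,p]$. The vector $x+\tilde\eta\mathbf 1_I$ has no more jumps than $x$, and $x'-\eta\mathbf 1_I$ has no more jumps than $x'$. Optimality gives $\langle r,\mathbf 1_I\rangle\le4k\eta$ and $-\langle r',\mathbf 1_I\rangle\le2k\eta$. Since $\langle r,\mathbf 1_{(a,q]}\rangle=\langle r',\mathbf 1_{(p,q]}\rangle=0$, these inequalities read

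$$
\langle\Omega_t\Delta,\mathbf 1_{(p,q]}\rangle\ge-4k\eta,\qquad\langle\Omega_t\Delta,\mathbf 1_{(a,q]}\rangle\le2k\eta.
$$

On $[a,p]$ we have $\Delta_i=D+O(\eta)$. Thus, for $b\in\{a,p\}$,

$$
\langle\Omega_t\Delta,\mathbf 1_{(b,q]}\rangle=(d_{(b,q]}-\rho-\rho^2\theta_1)D+O(k\eta).
$$

The coefficient of $D$ is at least $1-\rho+\omega(L-1)\ge cL$. The two inequalities therefore give $L|D|\le Ck\eta$.

Take a power of two $k'\in(k/2,k]$, and the multiple $i$ of $k'$ with $i\le p<i+k'$. Then $i\in(a,p]$ and $i+k'\in(p,q]$. Hence $\chi_{i,k'}=1$ and $|\Delta_{i+k'}-\Delta_i|=\eta$. The corresponding term is at least $k\eta/\{4(t-p)\}$. ∎

**Proof of Lemma 8.** We compare surface integrals over the set where the maximizer jumps. Such integrals also underlie the degrees of freedom computed in [21].

There is no breakpoint when $\rho=0$, so let $\rho\ne0$. Condition on $y^0$ and $\xi_{t+1},\dots,\xi_n$. Then $\Omega_ty_{1:t}$ is Gaussian with covariance $\sigma^2\Omega_t^2\succeq\sigma_1^2I$, so its law is a mixture of laws $\mathcal N(\zeta^0,\sigma_1^2I)$. Let $\Gamma$ be the set of $\zeta$ for which (8) has several maximizers. By (9), it suffices to bound the expected number of $h$, in a fixed interval of length $l$, such that $Z+h\mathbf e_t\in\Gamma$, where $Z\sim\mathcal N(\zeta^0,\sigma_1^2I)$.

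The function $\Psi_t$ is a maximum of finitely many convex quadratic polynomials, and its subdifferential is the convex hull of the maximizers in (8). So $\Gamma$ is semialgebraic, of dimension at most $t-1$. Stratify it so that the set of active polynomials is constant on each stratum. On a stratum of dimension $t-1$, the subdifferential is a segment $[x,x']$, and $\Delta=x'-x$ is normal to the stratum. The other strata are missed by almost every line of a given direction.

Let $\varphi$ be the density of $Z$. Let $\Lambda$ be the measure on $\Gamma$ with density $\varphi/\|\Delta\|$ with respect to surface measure. For a unit vector $f$ and a function $F\ge0$, the area formula gives

$$
\int F\,|\langle f,\Delta\rangle|\,d\Lambda=\int_{f^\perp}\ \sum_{\zeta\in\Gamma\cap(\zeta'+\mathbb Rf)}F(\zeta)\varphi(\zeta)\,d\zeta'.
\tag{11}
$$

Take $f=\mathbf e_t$ and $F=1$. The expectation we seek is then the integral over $h$ of $\int|\Delta_t|\,d\Lambda$, computed with the mean $\zeta^0+h\mathbf e_t$. We bound this quantity uniformly in the mean by integrating each term of (10).

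Along a line of direction $f$, the derivative $\langle f,x\rangle$ of $\Psi_t$ is nondecreasing, and it jumps by $|\langle f,\Delta\rangle|$ on $\Gamma$. It therefore jumps from or to the value zero at most twice. With $f=(\mathbf e_{i+k}-\mathbf e_i)/\sqrt2$, formula (11) gives

$$
\int\chi_{i,k}|\Delta_{i+k}-\Delta_i|\,d\Lambda\le C/\sigma.
$$

Next let $f=\mathbf 1_I/\sqrt{|I|}$, and put $v=\Omega_t^{-1}\zeta-x=\Omega_t^{-1}r$. By (P1), $\|v\|_\infty\le K$. The vector $\Omega_t\mathbf 1_I-\omega\mathbf 1_I$ has bounded $\ell^1$ norm, so $\omega\langle\mathbf 1_I,v\rangle=\langle\mathbf 1_I,r\rangle+O(1)$. Using (P1) again, $|\langle f,v\rangle|\le C$. Hence $\langle f,x\rangle$ increases by at most $C$ on each unit interval of the line. Summing the suprema of the Gaussian density over unit intervals in (11), we obtain

$$
\int\langle f,\Delta\rangle^2\,d\Lambda\le C/\sigma.
$$

For each $k$, the weights $k/(t-i)$ in (10) add up to $O(\log n)$. Therefore $\int|\Delta_t|\,d\Lambda\le C\sigma^{-1}\log^2n$. ∎

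**Proof of Lemma 9.** Put $\delta=\kappa/\sqrt{\log n}$. Let $M_b$ be the maximum of $Y$ on the block $(bk,(b+1)k]$. We may ignore the block $b=0$ and the two blocks that meet $I$ without being contained in it. We treat even and odd $b$ separately.

Fix $b_0$, and consider the indices $b>b_0$ of the same parity. Call $b$ a *visit* if $M_b\ge M_{b_0}-\delta$, and an *escape* if $M_b>M_{b_0}+\delta$. If $b_0$ is the first block of this parity counted in the lemma, then the later counted blocks are visits, and no block in $I$ is an escape. It is therefore enough to bound the number of visits before the first escape.

Let $\gamma_b=k^{-1/2}\sum_{(b-1)k+1<i\le bk+1}\xi_i$. Condition on the projection of $(\xi_i)_{i\le(b+1)k}$ orthogonal to this component. This fixes $M_{b'}$ for $b'\le b-2$, and makes $M_b$ an increasing function of $\gamma_b$ with slope at least $\kappa$. Up to a null set, a visit is then an event $\{\gamma_b\ge a_b\}$, and $\gamma_b>a_b+2/\sqrt{\log n}$ implies an escape.

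If $a_b\le A'\sqrt{\log n}$, the Gaussian tail estimates show that a visit is an escape with conditional probability at least $c_{A'}>0$. The probability that the first $r$ such visits occur without an escape is thus at most $(1-c_{A'})^r$. Any other visit requires $\max_b\gamma_b>A'\sqrt{\log n}$, which has probability at most $n^{1-A'^2/2}$. Take $A'$ large, then $r$ a large multiple of $\log n$, and sum over $b_0$. ∎

**Proof of Lemma 10.** As in Lemma 8, we may assume that $z=z^0+\sigma_1\xi$ with $z^0$ deterministic. We may also assume that $\sigma_1\ge1/n$, since otherwise the bound exceeds $n$.

Fix $B$, with last element $e$, and a power of two $\ell\ge2$. Let $\mathcal A$ be the set of survivors $s$ with $\ell\le e-s<2\ell$. All but two of the survivors lie in one of these $O(\log n)$ sets.

For $s\in\mathcal A$, choose $u_s\in U_{e+1}$ and a fit with last change-point $s$ that attains $V_B(u_s)$. If $s\ge1$, let $\eta_s=\mu_s-u_s$, and let $n_s$ be the length of the segment ending at $s$. We can arrange that $\eta_s\ne0$. Indeed, for a fixed $S$, the optimal $\mu_s$ is affine in $u$ with slope at most $|\rho|$ in absolute value, because $x^\top\Omega_sx=x_s^2+\sum_{i<s}(x_i-\rho x_{i+1})^2\ge x_s^2$.

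*Step 1: deterministic constraints.* Let $s_0=\min\mathcal A$ and $\bar u=u_{s_0}$. Applying (P1) to the fit of $s$ gives

$$
\Big|\sum_{i\in I}(z_i-\omega u_s)\Big|\le4\sqrt{|I|}\quad\text{for every interval }I\subset(s+1,e].
\tag{12}
$$

With $I=(e-\ell+1,e]$, this shows that $|u_s-\bar u|\le C/\sqrt\ell$. By Lemma 6, $\bar u\in U_i$ for $s_0<i\le e$. The fit of $s$ therefore satisfies $|\mu_i-u_s|\le C_0$ for these $i$, where $C_0\ge1$ is a constant.

Discard $s_0$ and $s_0+1$. For the other $s\in\mathcal A$, put $L_s=\min(n_s,s-s_0-1)<\ell$. For $I=(s-L_s,s]$, the residual of the fit of $s$ satisfies

$$
\langle r,\mathbf 1_I\rangle=\sum_{i\in I}(z_i-\omega u_s)-d_I\eta_s+O(1).
$$

By (P1), and by (12) for $s_0$, we get $|\eta_s|\le C/\sqrt{L_s}$. If $L_s=n_s$, the change-point preceding $s$ lies in $B$, and (P2) gives $\eta_s^2\ge1/(2L_s)$.

Let $Z_j=\sum_{i\le j}z_i$ and $\theta_s=\omega(u_s+\eta_s/2)$. Move the last change-point from $s$ to $j$, keeping the levels. By (3), (7) and optimality,

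$$
\eta_s\{Z_j-Z_s-\theta_s(j-s)\}\le0\quad\text{for }s-L_s<j\le e.
\tag{13}
$$

Divide $\mathcal A$ into $O(\log n)$ classes, according to the sign of $\eta_s$ and the power of two $L$ with $L\le L_s<2L$. By symmetry, consider a class with $\eta_s>0$. Its members satisfy $|\theta_s-\omega\bar u|\le C/\sqrt L$. In Steps 2 and 3 we assume the conclusion of Lemma 9 for each process to which it is applied. Step 4 justifies this.

*Step 2: members in one dyadic interval of length $L$.* Round $\theta_s$ to the grid of mesh $\delta=\sigma_1/\sqrt{2L\log n}$. This gives at most $C\sigma^{-1}\sqrt{\log n}$ values. Fix one of them, $\theta$, and put $Y(j)=Z_j-\theta j$. This process satisfies the hypothesis of Lemma 9 for every $k$, with $\kappa=\sigma_1\sqrt k$.

Let $I$ be a dyadic interval of length $D\le L$, and put $k=\max\{1,D^2/(2L)\}$. By (13), every member $s\in I$ rounded to $\theta$ satisfies

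$$
Y(s)\ge\max_IY-\delta D\ge\max_IY-\sigma_1\sqrt{k/\log n}.
$$

These members thus lie in at most $C\log n$ dyadic intervals of length $k$. Start from $D=L$ and iterate. The ratio $D/(2L)$ is squared each time, so length one is reached after $O(1+\log\log n)$ iterations. A dyadic interval of length $L$ therefore contains at most $C\sigma^{-1}\exp\{C(\log\log n)^2\}$ members.

*Step 3: the number of intervals of length $L$ that contain members.* The members with $L_s<n_s$ lie in two such intervals. The others satisfy $n_s\ge L$ and $\eta_s\ge1/(2\sqrt L)$. Round their levels $u_s$ to the grid of mesh $\delta'=c\sigma_1/\sqrt{\ell\log n}$, where $c$ is small. Again this gives at most $C\sigma^{-1}\sqrt{\log n}$ values. Fix one of them, $u$.

For $j\ge L$, let $X(j)$ be the maximum of (3) over the fits with last change-point $j$ and last level $u$ such that

$$
1/(4\sqrt L)\le w_i\le C_0+1\quad\text{for }j-L<i\le j.
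$$

Then $X$ satisfies the hypothesis of Lemma 9 with $k=\lceil L/2\rceil$ and $\kappa=\sigma_1/8$.

Take such a fit with $s_0<j\le e$. Keep $\mu_1,\dots,\mu_j$ fixed, and let the last level $u'$ vary within $\delta'$ of $u$. The derivative of $g$ with respect to $u'$ is

$$
\sum_{i>e}(z-u'\Omega\mathbf 1)_i+\sum_{j<i\le e}(z_i-\omega u')+\rho(\mu_j-u').
$$

The first sum is the same for all these fits. The rest is $O(\sqrt\ell)$, by (12) for $s_0$.

Let $s$ be a member rounded to $u$. Its fit becomes admissible for $X(s)$ when its last level is moved to $u$, and at the level $u_s$ it is at least as good as every fit with last change-point in $B$. Consequently,

$$
X(s)\ge X(j)-C\sqrt\ell\,\delta'\ge X(j)-\kappa/\sqrt{\log n}\quad\text{for }\max(L,s_0+1)\le j\le e.
$$

By Lemma 9, these members lie in at most $C\log n$ dyadic intervals of length $L$. Multiplying the counts of Steps 1 to 3 gives the announced bound.

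*Step 4: the union bound.* By (12), every grid point used satisfies $|\theta-z_e|\le C$ or $|\omega u-z_e|\le C$. On the event $\|\xi\|_\infty\le n$, the processes $Y$ and $X$ that arise, over all $B$ and all classes, belong to a deterministic family of size $n^{O(1)}$. Lemma 9 with $A$ large holds for all of them simultaneously. ∎

**Proof of Proposition 1.** We first check correctness. Let $B$ have halves $B'$ and $B''$, and let $u\in U_{e+1}$. If $V_B(u)$ is attained in $B'$, Lemma 6 shows that $u$ lies in the stored domain of $V_{B'}$. Step 4 is therefore exact.

Now let $v\in U_{t+1}$, and let $u$ be optimal in (4). For any $s$ attaining $V_{[0,t-1]}(u)$, Lemma 6 applies to the resulting fit. It gives $u\in U_i$ for $s<i\le t$, so $u$ lies in the stored domain of the block containing $s$. We may thus take for $s$ the label stored at $u$, which is a candidate. The condition $\langle r,\mathbf 1_{(s,t]}\rangle=0$ and Lemma 6 give $u\in W_{s,t}$. Steps 1 to 3 are therefore exact. The last assertion of Lemma 6 justifies the final maximization.

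We now bound the cost. Let $N_s$ be the number of pieces of $V_s$ on $U_{s+1}$, and let $N_{s,t}$ be its number of breakpoints in $W_{s,t}$. Let $R$ be the largest number of survivors of an interval.

The only term of $h_t$ involving both variables is $\rho uv$. Step 2 is thus a Legendre transform of a sorted list of parabolic arcs, which a stack scan computes in linear time, as in [16, Section 3.3]. The binary search costs $O(1+\log N_s)=O(\log n+N_s/n)$.

We use two standard Davenport–Schinzel bounds [18]. The envelope of $M$ quadratic polynomials has at most $2M-1$ pieces. The envelope of $k\ge2$ piecewise quadratic functions with $M$ pieces in all has $O(M\log k)$ pieces. By the first bound, $V_B$ has at most $2\sum_{s\in B}N_s$ pieces. By the second, pairwise merging performs Step 3 with $O(\log^2n)$ operations per piece. Backtracking repeats Step 2 at a single $v$, at most once for each $t$. The total cost is therefore at most

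$$
C\log^2n\Big(nR\log n+\sum_sN_s+\sum_{s<t}N_{s,t}\Big).
$$

The intervals $U_{s+1}$ and $W_{s,t}$ are determined by $y_{s+1},\dots,y_n$, and $W_{s,t}$ has length at most $C/(t-s)$. By Lemma 8, the two sums have expectation at most $Cn\sigma^{-1}\log^3n$. Since $R\le n$, Lemma 10 bounds $\mathbb ER$. This proves (5). ∎

**Proof of Proposition 2.** For $\rho=0$, each $V_s$ is a single quadratic polynomial. At time $e+1$, FPOP stores $V_{[0,e]}$ on $\mathbb R$, up to a sign and a common quadratic. The cost of an iteration is linear in the number of pieces. By (P1), this function equals $V_e$ outside $U_e$. On $U_e$ it equals $\max(V_{[0,e-1]},V_e)$. It thus involves at most $R+1$ polynomials and has at most $2R+1$ pieces. Lemma 10 completes the proof. ∎

### A.2. Proof of Proposition 3

We scale the data so that $\sigma=1$. The symbol $\Pi$ denotes positive quantities bounded by a fixed power of $n$, with an exponent depending only on $A$ and $\rho_0$.

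**Lemma 11.** *Assume (H), and let $\varepsilon>0$. The probability that $\|y\|_\infty\le n^A$ and that the two smallest of the numbers $R_S(y)$, $|S|=m$, differ by at most $\varepsilon$ is at most $n^{-A}/2+\Pi\varepsilon$.*

**Proof of Lemma 11.** Put $v_j=y_{j+1}-y_j$ and

$$
D_i=v_i(v_i+v_{i+2})-v_{i+1}(v_{i-1}+v_{i+1}).
$$

As a function of $y_{i+3}$, $D_i$ is affine with slope $v_i$. Hence $P(|D_i|\le\delta)\le2\sqrt\delta$. Outside an event of probability $n^{-A}/2$, we thus have $|D_i|\ge1/\Pi$ for all $i$. Assume this, and assume that $\|y\|_\infty\le n^A$.

Let $S$ be optimal, and let $S'\ne S$ satisfy $R_{S'}\le R_S+\varepsilon$. Let $(\rho,\mu)$ and $(\rho',\mu')$ attain these values. Write $\tilde\Omega(\rho)=(1-\rho^2)^{-1/n}\Omega(\rho)$. Its interior diagonal entries are $\alpha(\rho)\ge1$, and its off-diagonal entries are $-\gamma(\rho)$, where $\gamma$ has derivative at least one. Put $G=\tilde\Omega(\rho)(y-\mu)$ and $G'=\tilde\Omega(\rho')(y-\mu')$. We first show that $G$ and $G'$ are far apart.

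Since $n\ge8m+5$, both $\mu$ and $\mu'$ are constant on some window $[i-1,i+3]$. For $j=i$ and $j=i+1$,

$$
G_{j+1}-G_j=\alpha(\rho)v_j-\gamma(\rho)(v_{j-1}+v_{j+1}),
$$

and likewise for $G'$. This linear system in $(\alpha,\gamma)$ has determinant $-D_i$. It follows that $\|G\|_\infty\ge1/\Pi$ and $|\rho-\rho'|\le\Pi\|G-G'\|_\infty$. Since $\mu=y-\tilde\Omega(\rho)^{-1}G$, we also get $\|\mu-\mu'\|_\infty\le\Pi\|G-G'\|_\infty$.

Take $p\in S\setminus S'$, and put $\eta=\mu_p-\mu_{p+1}$. The partial sums $T_j=\sum_{i\le j}G_i$ vanish at $p$ and at $n$, and some $j$ has $|T_j|\ge\|G\|_\infty/2$. The vector $\mu-\eta\mathbf 1_{[1,p]}+a\mathbf 1_{[1,j]}$ has at most $m$ jumps. Its cost is at most $R_S-2aT_j+Cn(a^2+\eta^2)$. Since $S$ is optimal, minimizing over $a$ gives $|\eta|\ge|T_j|/(Cn)$. Now $\mu'$ does not jump at $p$, so $\|\mu-\mu'\|_\infty\ge|\eta|/2$. Hence $|G_i-G'_i|\ge\tau$ for some $i$, where $\tau=1/\Pi$ does not depend on $\varepsilon$.

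For a large constant $C$, the function $F(y)=\min_SR_S(y)-C\|y\|^2$ is concave. Put $h=\varepsilon/\tau$; we may assume that $h\le1$. Use $(\rho,\mu)$ at one of the points $y\pm h\mathbf e_i$ and $(\rho',\mu')$ at the other, in the favourable order. This gives

$$
2F(y)-F(y+h\mathbf e_i)-F(y-h\mathbf e_i)\ge2\tau h-\varepsilon=\tau h.
$$

The left-hand side is nonnegative for every $y$. Its integral over $|y_i|\le n^A$ is at most $h^2$ times the variation of $\partial_iF$ on $|y_i|\le n^A+1$, hence at most $\Pi h^2$. Given the other coordinates, $y_i$ has a density bounded by one. By Markov's inequality and a sum over $i$, the probability of this situation is at most $n\Pi h/\tau$, which is of the form $\Pi\varepsilon$. ∎

**Proof of Proposition 3.** Let $\varepsilon=n^{-A'}\|y\|_\infty^2$, where $A'$ is large. The minimizers in (6) satisfy $\|\mu\|\le C\|y\|$. Restricting $\rho$ and the levels to grids with $n^{O(1)}$ points therefore gives values $\hat R_S$ with $|\hat R_S-R_S|\le\varepsilon/4$ for all $S$.

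For each $\rho$ in the grid, (1) is a sum of terms involving two consecutive levels. Dynamic programming over the position, the current level and the number of change-points used finds a minimizer $\hat S$ of $\hat R_S$. Running it again with each $p\in\hat S$ forbidden in turn gives $\min_{S\ne\hat S}\hat R_S$.

Return $\hat S$ if this minimum exceeds $\hat R_{\hat S}+\varepsilon/2$, and report failure otherwise. A returned set is the unique minimizer of (6). Failure implies that the two smallest values of $R_S$ differ by at most $\varepsilon$, and $\varepsilon\le n^{2A-A'}$ when $\|y\|_\infty\le n^A$. Lemma 11 gives the result. ∎

### A.3. Proof of Proposition 4

We rewrite the problem as a choice of springs attached to an elastic string. A *spring* has a position $p$ and an anchor $A$. For a finite family $S$ of springs in $(-1,1)$, let

$$
E_S(a,b)=\min\Big\{\int_{-1}^1f'^2+\sum_{S}(A-f(p))^2:\ f(-1)=a,\ f(1)=b\Big\}-|S|.
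$$

The minimizer $f$ is piecewise affine, and each spring adds $f(p)-A$ to its slope. The function $E_S$ is a quadratic polynomial in $a$, $b$ and the anchors. Its coefficients are continuous in the positions, and rational when the positions are rational. Its gradient in $(a,b)$ is $(-2f'(-1),2f'(1))$. For springs in $(0,2N)$, define $\mathcal E(S)$ in the same way on $[0,2N]$, with $f(0)=f(2N)=0$.

**Lemma 12.** *Let $\rho=1-1/q$, $\beta=\rho/2$, $\kappa=1/\{q(q-1)\}$ and $n=(2N-2/q)/\kappa$. To each $t\in[1,n-1]$, attach a spring at $1/q+\kappa t$ with an arbitrary anchor $A_t$, and put $A_0=A_n=0$. Define $y$ by $(\Omega y)_i=\rho(A_i-A_{i-1})$. Then the minimum of (2) for a given $S$ is $\tfrac12y^\top\Omega y-\tfrac\rho2\mathcal E(S)$.*

**Lemma 13.** *There are twelve distinct rational positions in $(-1/2,1/2)$, divided into two sets $S_0$ and $S_1$ of six, and anchors $A^0$ with the following properties.*

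1. *All the anchors are rational, except possibly three anchors of $S_1$, which we call free.*
2. *For all values of the free anchors, $E_{S_1}(a,b)-E_{S_0}(a,b)=c_0+c_1a+c_2b$. The map from the free anchors to $c=(c_0,c_1,c_2)$ vanishes at $A^0$ and has an invertible derivative there.*
3. *At $A^0$, every other subset $S$ of the twelve springs has $E_S(0,0)<E_{S_0}(0,0)$. For all subsets, the minimizer defining $E_S(0,0)$ satisfies $\|f\|_\infty<1$.*

**Proof of Lemma 12.** Let $S=\{t_1<\dots<t_m\}$, and let $u_0,\dots,u_m$ be the levels. Let $L_0,\dots,L_m$ be the lengths of the intervals into which the springs of $S$ cut $[0,2N]$. Since $(1-\rho)^2=\rho\kappa$, identity (7) gives

$$
\rho^{-1}\{2y^\top\Omega\mu-\mu^\top\Omega\mu\}=\sum_{k=1}^m\{2A_{t_k}(u_{k-1}-u_k)-(u_{k-1}-u_k)^2\}-\sum_{k=0}^mL_ku_k^2.
$$

Write each term of the first sum as $2Ad-d^2=\min_{f_k}\{(A-f_k)^2+2f_kd\}$. The resulting quadratic is strictly convex in $(f_k)$ and strictly concave in $(u_k)$, so the minimum and the maximum commute. With $f_0=f_{m+1}=0$, the maximum over the levels is

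$$
\sum_{k=1}^m(A_{t_k}-f_k)^2+\sum_{k=0}^m(f_{k+1}-f_k)^2/L_k.
$$

Its minimum over $(f_k)$ is $\mathcal E(S)+|S|$. ∎

**Proof of Lemma 13.**

*Step 1: two families with the same quadratic part.* The quadratic part of $E_S$ in $(a,b)$ is obtained by setting the anchors to zero. It equals $bf'(1)-af'(-1)$. It is therefore determined by the matrix $M$ that maps the affine expression of $f$ on the left of the springs to its expression on the right. Describe an affine function by its value at $0$ and its slope. Then $M$ is the ordered product of the matrices

$$
\begin{pmatrix}1-p&-p^2\\1&1+p\end{pmatrix}.
$$

We have $\det M=1$ and $M_{21}>0$. The reflection $p\mapsto-p$ replaces $M$ by $JM^{-1}J$, where $J=\operatorname{diag}(1,-1)$, and this only exchanges $M_{11}$ and $M_{22}$. A translation by $\tau$ changes $M_{11}-M_{22}$ by $-2\tau M_{21}$. After translation by $\tau=(M_{11}-M_{22})/(2M_{21})$, a family thus has the same quadratic part as its mirror image.

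Let $S_0$ be this translate of the six positions $\lambda r\pm\eta$, $r\in\{-3,1,2\}$, and let $S_1$ be its mirror image. The positions are rational when $\lambda$ and $\eta$ are. Until Step 4 we take $\eta=0$, so that the springs form six coincident pairs. Since $-3+1+2=0$, expanding the product gives $\tau=O(\lambda^2)$. The pairs therefore lie at $p_j=\lambda r_j+O(\lambda^2)$, where

$$
(r_1,r_2,r_3)=(-3,1,2),\qquad(r_4,r_5,r_6)=(3,-1,-2).
$$

*Step 2: the pairs, with adjustable prices.* Let $\alpha=(1,1,1,4,-14,13)$. On each of the triples $T_0=\{1,2,3\}$ and $T_1=\{4,5,6\}$, we have $\sum\alpha_j=3$ and $\sum\alpha_jr_j=0$. The subset sums of $T_0$ are $0,1,2,3$, and those of $T_1$ are $0,4,-14,13,-10,17,-1,3$. So $T_0$ and $T_1$ are the only subsets of $\{1,\dots,6\}$ with sum $3$.

For small $\lambda$, choose $\tilde\alpha=\alpha+O(\lambda)$ with $\sum\tilde\alpha_j=3$ and $\sum\tilde\alpha_jp_j=0$ on each triple. For $k=0,1$, put

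$$
f_k(t)=3-\sum_{j\in T_k}\tilde\alpha_j|t-p_j|,\qquad b_j=f_k(p_j)+\tilde\alpha_j\quad(j\in T_k).
$$

Both functions equal $3(1-|t|)$ near $\pm1$. For $T\subset\{1,\dots,6\}$, let $F_T$ be the minimum of $\int f'^2+2\sum_{j\in T}(b_j-f(p_j))^2$ subject to $f(\pm1)=0$. For $T=T_k$, the minimizer is $f_k$. As $\lambda\to0$,

$$
F_T\longrightarrow\min_x\Big\{2x^2+2\sum_T(3+\alpha_j-x)^2\Big\}=18+2\sum_T\alpha_j^2-\frac{2(\sum_T\alpha_j-3)^2}{1+|T|}.
$$

We can therefore fix a small rational $\lambda>0$, and prices $\pi_j$ close to $2\alpha_j^2$, such that $F_T-\sum_T\pi_j$ is maximal exactly at $T_0$ and $T_1$.

*Step 3: realizing the prices.* Give the two springs of pair $j$ the anchors $\zeta b_j\pm D_j$, where $D_j=(1-\zeta^2\pi_j/2)^{1/2}$. If $S$ is the union of the pairs in $T$, then

$$
E_S(0,0)=\zeta^2\Big(F_T-\sum_T\pi_j\Big).
$$

At $\zeta=0$, all the anchors are $\pm1$, and $f=0$ shows that $E_S(0,0)\le0$ for every $S$. The inequality is strict unless $f=0$ is the minimizer, that is, unless $S$ is a union of pairs. Moreover, every minimizer has $\|f\|_\infty<1$. Indeed, the slope decreases strictly at the leftmost point of a positive maximum, so $f$ lies strictly below some anchor there, and similarly for a negative minimum.

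Property 3 thus holds for a small $\zeta>0$, which we fix. We have $c_0=0$. We also have $c_1=c_2=0$, since $\zeta f_0$ and $\zeta f_1$ have the same slopes at $\pm1$.

The derivative of $c$ with respect to the anchors of $S_1$ has rank three. Varying $D_j$ changes only $c_0$, at the rate $4D_j$. Moving both anchors of pair $j$ together changes $(c_1,c_2)$ at the rate $-4(h_1(p_j),h_2(p_j))$. Here $h_1$ and $h_2$ are the minimizers for $S_1$ with zero anchors and boundary values $(1,0)$ and $(0,1)$. A nonzero combination of $h_1$ and $h_2$ has at most one zero, because its absolute value increases away from a zero. Two different pairs therefore give independent vectors.

*Step 4: separating the pairs.* Choose three anchors of $S_1$ for which the derivative of $c$ is invertible. Take a small rational $\eta>0$, and replace the other nine anchors by nearby rationals. The implicit function theorem restores $c=0$ by a small change of the free anchors. Property 3 and the invertibility are open conditions, so they persist. ∎

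**Proof of Proposition 4.** The set $S$ is a certificate, so the problems are in NP. We reduce from Subset Sum [7]: given positive integers $w_2,\dots,w_{N-1}$ and $W$, is $W$ the sum of some of the $w_i$? Put $w_1=w_N=0$. Let $q_0\ge3$ be a common denominator of the positions in Lemma 13.

*The instance.* Place a copy of the twelve springs in each cell $[2i-2,2i]$, $1\le i\le N$. In the even cells, first apply the symmetry $(p,A)\mapsto(-p,-A)$, which replaces $E_S(a,b)$ by $E_S(-b,-a)$. All these positions occur in Lemma 12. Give the remaining springs the anchor zero. For $x\in\{0,1\}^N$, let $S(x)$ consist of the copy of $S_{x_i}$ in each cell $i$. Put $E_*=NE_{S_0}(0,0)$.

*Only the sets $S(x)$ matter.* For an arbitrary $S$, bound $\mathcal E(S)$ from above by using, in each cell, the minimizer with zero boundary values for those of the twelve springs that belong to $S$. Any other spring of $S$ then contributes $f(p)^2-1<0$. By property 3, there is a constant $\gamma>0$ such that, with the anchors $A^0$, we have $\mathcal E(S)\le E_*-\gamma$ unless $S$ is some $S(x)$. The strict inequality $\mathcal E(S)<E_*$ persists when the free anchors move by at most $c/N$, for a small constant $c$.

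*The value of $S(x)$.* Let $a_i=f(2i)$, with $a_0=a_N=0$. With $S_0$ in every cell, the sum of the cell energies is $E_*+a^\top Qa$. There is no linear term, because the symmetry makes the derivatives of two adjacent cells cancel. The matrix $Q$ is rational, positive definite and tridiagonal, and its off-diagonal entries are $h_1'(1)\neq0$, with $h_1$ as in Step 3 above.

The inverse of such a matrix has the form $(Q^{-1})_{jk}=\phi_j\psi_k$ for $j\le k$, where $\phi$ and $\psi$ are rational vectors computable in polynomial time. Its principal $2\times2$ minors are positive, so $\phi_{i-1}\psi_i\neq\phi_i\psi_{i-1}$.

By property 2, using $S_1$ in cell $i$ adds $c_{0,i}+\ell_i(a)$, where $\ell_i$ is a linear form in $(a_{i-1},a_i)$. The free anchors of that cell let us prescribe any small values of these three coefficients. Minimizing over $a$ gives

$$
\mathcal E(S(x))=E_*+\sum_ix_i\big(c_{0,i}-\tfrac14\ell_i^\top Q^{-1}\ell_i\big)-\tfrac12\sum_{i<j}x_ix_j\,\ell_i(\phi)\ell_j(\psi).
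$$

Take $\ell_1=\ell_N=0$. Choose the other forms and all the constants so that

$$
\ell_i(\phi)=\ell_i(\psi)=2\varepsilon w_i,\qquad c_{0,i}=\tfrac14\ell_i^\top Q^{-1}\ell_i+\varepsilon^2(2Ww_i-w_i^2).
$$

A rational $\varepsilon>0$ of polynomial bit length makes these coefficients small enough. We obtain

$$
\mathcal E(S(x))=E_*+\varepsilon^2W^2-\varepsilon^2\Big(\sum_iw_ix_i-W\Big)^2.
\tag{14}
$$

The maximum of $\mathcal E$ is thus $E_*+\varepsilon^2W^2$ if the Subset Sum instance has a solution, and it is smaller by at least $\varepsilon^2$ otherwise.

*Computing the anchors.* The map $c(\cdot)$ is a fixed polynomial map with rational coefficients. Let $P$ be a fixed rational approximation to the inverse of its derivative at $A^0$. For a small target $c^*$, the map $A\mapsto A-P(c(A)-c^*)$ is a contraction of a fixed neighbourhood of $A^0$. Iterating it with rounding, from a fixed rational point, gives in polynomial time rational anchors for which (14) holds within $\varepsilon^2/10$.

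Lemma 12 turns these anchors into rational data $y$, which proves the first assertion. Every $S(x)$ has $6N$ elements, so the same data prove the second assertion with $m=6N$. ∎

### A.4. Proof of Proposition 5

Take the data $y$ and the number $m$ constructed above, for a fixed $\rho_*=1-1/q$. Let $SS_*$ be the minimum of $SS(\rho_*,\mu)$ with $m$ change-points. Then $\|y\|_\infty=O(1)$ and $SS_*=O(n)$. By (14), it is NP-hard to approximate $SS_*$ within $\rho_*\varepsilon^2/10$. We construct an instance whose optimal value is such an approximation.

Let $k=3(m+L+2)$. Let $\tilde y$ consist of $k$ zeros, then $H,2H,\dots,LH$, then $y$. The new data are $\tilde y_i+M\rho_*^i$, and the number of change-points is $m+L+1$. Here $H$ is a large multiple of $n$, $L$ is a large polynomial in $n$ and $\log(1/\varepsilon)$, and $\log M$ is a still larger polynomial. With $v=\tilde y-\mu$ and $w=M(\rho_*-\rho)$, the criterion is

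$$
\sum_{i\ge2}(v_i-\rho v_{i-1}+w\rho_*^{i-1})^2.
\tag{15}
$$

Let $j_0=k+L+1$ be the index at which $y$ starts.

For the upper bound, take $\rho=\rho_*$ and the optimal fit on the copy of $y$. Put $v_j=0$ for $j\le k$, and $v_j=\rho_*^{j_0-j}v_{j_0}$ for $k<j<j_0$. This fit has $\mu_1=\mu_2$, and (15) equals $SS_*+O(n\rho_*^{2L})$.

For the lower bound, consider any solution for which (15) is $O(n)$. The vector $\mu$ is constant on three consecutive indices $i-1,i,i+1\le k$. Subtracting the expressions squared in terms $i$ and $i+1$ shows that $w\rho_*^i=O(\sqrt n)$. Hence $|\rho-\rho_*|=O(\sqrt n\,\rho_*^{-k}/M)$, which is negligible, and $v_i=O(\sqrt n)$. The recursion in (15) then gives $v_j=O(\sqrt n)$ for all $j\ge i$. So $\mu$ must jump at each of the $L+1$ large jumps of $\tilde y$, and it has at most $m$ jumps within the copy of $y$.

Put $\tilde v_j=v_j+w(j-k)\rho_*^{j-1}$ for $j\ge k$. Up to a negligible error, the term $j>k$ of (15) is $(\tilde v_j-\rho_*\tilde v_{j-1})^2$. By the Cauchy–Schwarz inequality,

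$$
\sum_{k<j\le j_0}(\tilde v_j-\rho_*\tilde v_{j-1})^2\ge(1-\rho_*^2)(\tilde v_{j_0}-\rho_*^{L+1}\tilde v_k)^2.
$$

On the copy of $y$, we have $\tilde v_j-v_j=O(\sqrt n\,L\rho_*^L)$. Therefore (15) is at least $SS_*$, up to an error that is smaller than $\rho_*\varepsilon^2/10$ for our choice of $L$ and $M$. ∎
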